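\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\bC}{\overline{\mathbb C}}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Eremenko--Liao--Ng theorem\\
on higher order Briot--Bouquet equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eremenko, Liao and Ng showed that a meromorphic function which has a pole
and is algebraically dependent with one of its derivatives is an elliptic
function or a degeneration of one. We derive this from Picard's theorems and
elementary function theory, using neither Wiman--Valiron theory nor
Nevanlinna theory.
\end{abstract}

\section{Introduction}

The Weierstrass class $W$ is formed by the rational functions of $z$, the
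rational functions of an exponential $e^{az}$, $a\in\C$, and the elliptic
functions. Among functions meromorphic in the plane, these are exactly the
ones with an algebraic addition theorem \cite{Akh}. By the work of Briot and
Bouquet \cite{BB}, they are also exactly the ones for which $y$ and $y'$ are
algebraically dependent.

Replacing $y'$ by a derivative of any order $k\geq1$ leads to the equation
\begin{equation}\label{bb}
P(y^{(k)},y)=0,\qquad P\in\C[p,q],\quad P\neq0 .
\end{equation}
By a solution we always mean one that is meromorphic in the whole plane. For
$k=2$ every solution lies in $W$, as was shown by Picard \cite{P1} and again
by Bank and Kaufman \cite{BK}. For $k=3$ this is false, because of the equation
$y'''=y$. General $k$ was studied by Hille \cite{H} and then by Eremenko
\cite{E}, whose results we quote from \cite{ELN}.

\begin{known}
Suppose that $P$ is irreducible and the curve $P=0$ has genus one. Then
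$(\ref{bb})$ has only elliptic solutions.
\end{known}

\begin{known}
For odd $k$, the solutions of $(\ref{bb})$ that have a pole lie in $W$.
\end{known}

Building on these two theorems, Eremenko, Liao and Ng \cite{ELN} obtained the
following result, of which we give a new proof.

\begin{theorem}\label{main}
For every $k\geq1$, each solution of $(\ref{bb})$ with at least one pole
belongs to $W$.
\end{theorem}

Entire solutions were recently classified by Marques \cite{M} and,
independently, by Eremenko, Ng and Zhang \cite{ENZ}. Both papers refer to
\cite{ELN} for solutions with poles.

Besides Theorems A and B, the proof in \cite{ELN} needs a description of all
branches of the curve $P=0$ at infinity, a growth estimate for certain
solutions, and an analysis of periodic solutions at the ends of a period
strip. These three steps use Wiman--Valiron theory, including its extension to
direct tracts by Bergweiler, Rippon and Stallard \cite{BRS}. For curves of
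genus zero, a simpler treatment of the first step, by classical Wiman--Valiron
theory, is given in \cite[Section 2]{ENZ}.

The proof below uses none of these ingredients. We lift the solution to the
universal covering of the part of the curve that it visits, so that $y=U(g)$,
and we show that $g$ belongs to $W$. For this it is enough to look at a single
pole of $U$, which we place at $0$. The function $g$ has finitely many zeros
modulo its periods (Lemma~\ref{period}), and $1/g$ is bounded away from these
zeros (Lemma~\ref{bound}). Riemann's theorem on removable singularities then
gives $g\in W$. Both lemmas are independent of the genus. We also obtain an
explicit bound for the degree of $y$.

Several ideas are borrowed. Parametrizing the curve is a standard device that
goes back to Picard. Deducing periodicity from the finiteness of the set of
Laurent expansions is due to Hille \cite{H} and Eremenko \cite{E}. The first
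integral for even $k$, the residue argument for its existence, and its use to
fix the one free Laurent coefficient come from \cite[Lemmas 3 and 4]{ELN}. Our
Lemma~\ref{period} is a version of their Lemma~4, in which the recursion for
the coefficients is replaced by subtracting two translates of $y$; a similar
subtraction is applied to entire solutions in \cite[Section 4]{ENZ}. The
weighted maximum in Lemma~\ref{bound} is familiar from proofs of Bloch's
theorem and Zalcman's lemma \cite{Z}, and is closely related to the doubling
lemma of \cite{PQS}.

\section{Preliminaries}

The only result we need beyond basic facts on holomorphic functions and
Riemann surfaces is the following combination of Picard's theorem on omitted
values with his theorem on the genus \cite{P2}.

\begin{known}\label{picard}
Let $f$ be a non-constant holomorphic map from $\C$ to a compact Riemann
surface $F$. Then either $F$ is the sphere $\bC$ and $f$ omits at most two
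points, or $F$ is a torus $\C/\Lambda$ and $f$ is onto.
\end{known}

The periods of a non-constant meromorphic function form a discrete subgroup
$\Gamma$ of $\C$. The quotient $\C/\Gamma$ is the plane, the punctured plane
$\C^*$ with a coordinate $e^{az}$, or a torus. Adding one, two or no points,
respectively, we get a compact surface $\Sigma_\Gamma$. Regarded as functions
of $z$, the meromorphic functions on $\Sigma_\Gamma$ belong to $W$, and their
derivatives are again meromorphic on $\Sigma_\Gamma$.

For even $k$ we use the bilinear form
\[
\langle u,v\rangle=\sum_{j=1}^{k-1}(-1)^{j-1}u^{(j)}v^{(k-j)} .
\]
It is symmetric, and its derivative telescopes to $u'v^{(k)}+u^{(k)}v'$. Hence
\begin{equation}\label{exact}
\tfrac12\langle y,y\rangle'=y^{(k)}y' .
\end{equation}
We write $[s]_k=s(s-1)\cdots(s-k+1)$, with $[s]_0=1$, and $u\sim v$ means that
$u/v\to1$ as the variable tends to $0$.

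\section{Proof of Theorem \ref{main}}

Let $y$ be a solution with a pole, which we move to the origin. Some
irreducible factor of $P$ vanishes identically on $(y^{(k)},y)$, so we may take
$P$ irreducible. Let $F$ be the compact Riemann surface of the curve
$P(p,q)=0$. Then $p$ and $q$ are meromorphic functions on $F$, and there is a
non-constant holomorphic map $f:\C\to F$ with $y^{(k)}=p\circ f$ and
$y=q\circ f$.

\begin{lemma}\label{lift}
There are a surface $X=\C$ or $X=\bC$, a non-constant holomorphic map
$g:\C\to X$ with $g(0)=0$, and meromorphic functions $U,V$ on $X$ such that
\begin{equation}\label{UV}
y=U(g),\qquad y^{(k)}=V(g),
\end{equation}
and the following statements hold.

a) Either $U$ is rational, or $U\in W$ and $U,V$ have a common period
$\omega\neq0$.

b) If $k$ is even, there is a meromorphic function $\Phi$ on $X$ such that
\begin{equation}\label{energy}
\Phi'=VU',\qquad \tfrac12\langle y,y\rangle=\Phi(g).
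\end{equation}
\end{lemma}

\begin{proof}
Let $\pi:X\to f(\C)$ be the universal covering of the image of $f$. By
Theorem~\ref{picard}, in suitable coordinates $\pi$ is the identity map of
$\bC$ or of $\C$, the map $\exp:\C\to\C^*$, or the projection
$\C\to\C/\Lambda$. Write $f=\pi\circ g$, and put $U=q\circ\pi$ and
$V=p\circ\pi$. This gives (\ref{UV}) and a). We achieve $g(0)=0$ by an
automorphism of $X$, which does not affect a).

Let $k$ be even. By (\ref{exact}), the differential
$f^*(p\,dq)=y^{(k)}y'\,dz$ has no residues. Its residue at a point $z$ is the
residue of $p\,dq$ at $f(z)$ times the local degree of $f$. So $p\,dq$ has no
residues in $f(\C)$, and $V\,dU=\pi^*(p\,dq)$ has none in $X$. Since $X$ is
simply connected, $V\,dU$ has a meromorphic primitive $\Phi$. The functions
$\Phi(g)$ and $\frac12\langle y,y\rangle$ have the same derivative, so they
coincide after a constant is added to $\Phi$.
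\end{proof}

Since $y$ has a pole at $0$, so has $U$. Write
\begin{equation}\label{orders}
U(t)\sim At^{-m},\qquad V(t)\sim Bt^{-m-l},
\end{equation}
with $AB\neq0$ and integers $m\geq1$ and $l$. Let $z_0$ be any zero of $g$,
say $g(z_0+z)\sim cz^\nu$, and put $n=m\nu$. Then
$y(z_0+z)\sim Ac^{-m}z^{-n}$, and the equation $y^{(k)}=V(g)$ gives
\[
Ac^{-m}[-n]_k\,z^{-n-k}\sim Bc^{-m-l}z^{-n-l\nu}.
\]
Therefore
\begin{equation}\label{leading}
l\nu=k,\qquad c^{\,l}=\frac{B}{A\,[-n]_k}.
\end{equation}
Thus $l\geq1$, the numbers $\nu$ and $n$ are the same for all zeros of $g$,
and the leading coefficient $c$ has at most $l$ possible values.

\begin{lemma}\label{period}
If $g$ has the same leading coefficient at two zeros $z_1$ and $z_2$, then
$z_2-z_1$ is a period of $g$.
\end{lemma}

\begin{proof}
Put $g_i(z)=g(z_i+z)$ and $y_i(z)=y(z_i+z)$ for $i=1,2$, and suppose that
$g_1\not\equiv g_2$. For every non-constant function $\Psi$ meromorphic near
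$0$ we have
\begin{equation}\label{mean}
\Psi(g_2)-\Psi(g_1)\sim\Psi'(g_1)(g_2-g_1).
\end{equation}
Indeed, $\Psi'(t)$ is asymptotic to a constant times a power of $t$, and
$g_2\sim g_1$. So $\Psi'(t)/\Psi'(g_1)\to1$ uniformly for $t$ on the segment
$[g_1(z),g_2(z)]$, and we integrate along this segment.

Taking $\Psi=U$, we see that $u=y_2-y_1$ is not identically zero. As $y_1$ and
$y_2$ have the same leading term,
\[
y_1\sim y_2\sim\alpha z^{-n},\qquad u\sim\beta z^s,
\]
where $\alpha\beta\neq0$ and $s>-n$ is an integer. Dividing (\ref{mean}) for
$V$ by (\ref{mean}) for $U$, we get
\[
\frac{u^{(k)}}{u}\sim\frac{V'(g_1)}{U'(g_1)}=\frac{y_1^{(k+1)}}{y_1'} .
\]
Multiply by $z^k$ and let $z\to0$. The result is
\[
[s]_k=[-n-1]_k=(-1)^k(n+1)(n+2)\cdots(n+k).
\]
For $-n<s<0$ the left side has smaller modulus than the right side. For
$0\leq s<k$ it vanishes, and for $s\geq k$ it is positive and strictly
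increasing in $s$. Hence $k$ is even and $s=n+k$.

We may therefore use (\ref{energy}). By the symmetry of the form, and by
(\ref{mean}) for $\Phi$ and for $U$,
\begin{equation}\label{signs}
\tfrac12\langle y_1+y_2,u\rangle=\Phi(g_2)-\Phi(g_1)
\sim V(g_1)U'(g_1)(g_2-g_1)\sim y_1^{(k)}u .
\end{equation}
Since $s=n+k$, for $1\leq j\leq k$ and $i=1,2$ we have, as $z\to0$,
\[
(-1)^jy_i^{(j)}u^{(k-j)}\to\alpha\beta\gamma_j,
\qquad \gamma_j=[n+j-1]_j\,[n+k]_{k-j}>0 .
\]
So the left side of (\ref{signs}) tends to
$-\alpha\beta(\gamma_1+\dots+\gamma_{k-1})$, while the right side tends to
$\alpha\beta\gamma_k$. This is a contradiction.
\end{proof}

The next lemma takes the place of Wiman--Valiron theory.

\begin{lemma}\label{bound}
There is a constant $C$ such that $|1/g(z_0)|\leq C$ whenever $g$ has no zeros
in the disk $|z-z_0|\leq1$.
\end{lemma}

\begin{proof}
By (\ref{orders}) there is $\delta>0$ such that
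\[
|U(t)|\leq2|A|\,|t|^{-m},\qquad |V(t)|\geq\tfrac12|B|\,|t|^{-m-l}
\qquad\text{for } 0<|t|\leq\delta .
\]
The function $w=1/g$ is holomorphic in the disk $|z-z_0|\leq 1$. Let $\zeta$
be a point of this disk where $(1-|z-z_0|)^\nu|w(z)|$ is largest, and put
$d=1-|\zeta-z_0|\in(0,1]$ and $M=|w(\zeta)|$. Then $|w(z_0)|\leq d^\nu M$, so
it suffices to bound $d^\nu M$. We may assume that $M\geq2/\delta$.

By the choice of $\zeta$, we have $|w|\leq2^\nu M$ for $|z-\zeta|\leq d/2$.
The Schwarz lemma, applied to $w-w(\zeta)$, shows that
\[
|w(z)-w(\zeta)|\leq M/2\qquad\text{for } |z-\zeta|\leq\rho=2^{-\nu-3}d .
\]
In this smaller disk $1/(2M)\leq|g|\leq2/M\leq\delta$, so $y=U(g)$ is
holomorphic there and $|y|\leq2|A|(2M)^m$. Cauchy's inequality gives
\[
\tfrac12|B|M^{m+l}\leq|V(g(\zeta))|=|y^{(k)}(\zeta)|
\leq k!\,\rho^{-k}\cdot2|A|(2M)^m .
\]
Hence $d^kM^l$ is bounded by a constant independent of $z_0$. By
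(\ref{leading}) we have $d^kM^l=(d^\nu M)^l$ with $l\geq1$, and the lemma
follows.
\end{proof}

We can now prove the theorem. Let $\Gamma$ be the group of periods of $g$. By
(\ref{leading}) and Lemma~\ref{period}, $g$ has at most $l$ zeros in
$\C/\Gamma$, each of multiplicity $\nu$. By Lemma~\ref{bound}, $1/g$ is then
bounded outside a compact subset of $\C/\Gamma$, so it extends holomorphically
to the added points of $\Sigma_\Gamma$. Thus \emph{$g$ is a meromorphic
function on $\Sigma_\Gamma$, of degree at most $l\nu=k$.} It remains to go
through the two alternatives in Lemma~\ref{lift}, a).

\medskip
\emph{Case 1.} $U$ is rational. Then $y=U(g)$ is meromorphic on
$\Sigma_\Gamma$, so $y\in W$.

\medskip
\emph{Case 2.} $U\in W$, and $U,V$ have a common period $\omega\neq0$. For
every integer $j$, the identities (\ref{UV}) remain true with $g-j\omega$ in
place of $g$, so (\ref{leading}) also holds at the zeros of $g-j\omega$.
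Therefore $g'$ takes only finitely many values on the set
\[
E=\{z\in\C/\Gamma:\ g(z)\in\mathbb Z\omega\}.
\]
Indeed, it vanishes there if $\nu>1$, and equals one of the $l$ numbers $c$ if
$\nu=1$. The set $E$ is infinite, because $g:\Sigma_\Gamma\to\bC$ is onto and
at most two points were added to $\C/\Gamma$. So the meromorphic function $g'$
on the compact surface $\Sigma_\Gamma$ takes some value infinitely often, and
must be constant. Hence $g(z)=cz$ and $y(z)=U(cz)\in W$.

\medskip
Theorem~\ref{main} is proved. \qed

\begin{remark}
Define the degree of a non-constant function in $W$ as its degree on the
compactified quotient of $\C$ by its group of periods. The function $q$ has
degree $\deg_pP$ on $F$. In Case~1, $U$ is $q$ written in a coordinate on $F$,
and $g$ has degree at most $k$. In Case~2, $y$ is $q\circ\pi$ up to a linear
change of the variable. So every solution of (\ref{bb}) with a pole satisfies
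\[
\deg y\leq k\,\deg_pP .
\]
Equality holds, for example, for the Weierstrass function $\wp$ and the
equation $y''=6y^2-g_2/2$, where $g_2$ is the usual invariant of $\wp$.
\end{remark}

\end{document}
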